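# A General Case for Competition in Costly Talk

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver chooses between two actions after hearing one biased source or two oppositely biased sources, who can misreport at a cost. We show that neologism-proofness selects exactly one equilibrium outcome in each market structure, among all pure and mixed equilibria. Under monopoly, it selects the familiar least informative equilibrium. Under competition, it selects a new equilibrium, which solves a convex program and survives every vanishing noise in the receiver's perception of reports. The receiver is strictly better off under competition for all priors, biases, and cost levels. The results hold for a class of costs that includes all strictly convex power costs.

## 1 Introduction

Does a decision maker gain from hearing the other side? If claims are verifiable, she does (Milgrom and Roberts, 1986). If sources can lie at a cost, the answer is less clear. An entrant exposes some of the incumbent's lies, but he tells lies of his own and changes what the incumbent says.

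Sanesi and Vaccari (2026) study this question with a continuous state and a binary decision. Both market structures have many equilibria, so they argue that any comparison needs one selection criterion for both. Their benchmarks are the least informative monopoly equilibrium and the adversarial equilibrium of Vaccari (2023a). They rank these under sufficient conditions, chiefly symmetry or a high misreporting cost for the entrant. This leaves the general comparison open, including the case of an entrant who is very biased and lies cheaply.

There is a further difficulty. In the symmetric linear-quadratic benchmark, the receiver's rule in the adversarial profile is not a best reply (Appendix B). The competitive game therefore has to be solved afresh.

Our first contribution is to construct a new competitive equilibrium, the *paired equilibrium*. Each moderately positive state is paired with one moderately negative state. The source whom the facts favor exaggerates by a definite amount. His rival either concedes and tells the truth, or tells the one lie that makes the two paired states indistinguishable. In the second case, the receiver is indifferent and randomizes. The exaggerations solve a least-cost problem, and the lies are its Lagrange multiplier.

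Our second contribution is a uniqueness theorem. We apply the credibility test of Farrell (1993) and Grossman and Perry (1986) to each sender. The paired outcome passes the test, and no other competitive outcome does (Theorem 1). No monotonicity or continuity is imposed on the candidate equilibria. The same test selects the least informative equilibrium under monopoly. The paired outcome is also a limit of exact equilibria whenever the receiver's perception of reports is subject to vanishing noise (Theorem 2).

Our third contribution is the welfare ranking. Under this common criterion, competition strictly benefits the receiver, however biased the entrant is and however cheaply he lies (Theorem 3).

### 1.1 Related literature

Lying costs are studied by Kartik, Ottaviani and Squintani (2007) and Kartik (2009). Our game is that of Vaccari (2023a) and Sanesi and Vaccari (2026), except that an indifferent receiver may randomize. Vaccari (2023a) shows that the competitive equilibria giving the receiver her full-information payoff fail standard refinements. Vaccari (2023b) solves the monopoly game and notes that its least informative equilibrium is the unique perfect sequential one. Our Proposition 3 adapts that observation to our setting.

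Emons and Fluet (2009) obtain separation with two opposed parties and a continuum of decisions. Kartik, Lee and Suen (2021) study additional senders who have conditionally independent information. Our senders know the same state, and the decision is binary. The lies in our equilibrium resemble the jamming messages of Minozzi (2011). Each sender also signals alongside a second source of information, as in Daley and Green (2014), although here that source is strategic.

The proofs borrow several ideas. The least-cost problem is a two-sided relative of Riley (1979). We solve it with transforms and exchange arguments from optimal transport (Villani, 2003). The deviations behind uniqueness resemble cream-skimming in Rothschild and Stiglitz (1976). Noise as a test of signaling equilibria appears in Carlsson and Dasgupta (1997) and Battaglini (2002). Deriving robustness from a potential follows Monderer and Shapley (1996) and Ui (2001).

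## 2 Model

### 2.1 Common primitives

The state $\theta\in\mathbb R$ has a continuous density $f>0$. The active senders observe it and simultaneously submit reports $r_j\in\mathbb R$. The receiver then chooses $a^-$ or $a^+$. Only sender 1 is active under monopoly. Both senders are active under competition.

Action $a^-$ gives every player zero. Action $a^+$ gives player $i\in\{1,2,r\}$ the payoff $u_i(\theta)$, which is continuous and strictly increasing. The senders' payoffs are continuously differentiable, and $u_rf$ is integrable. The thresholds satisfy
$$u_r(0)=u_1(\tau_1)=u_2(\tau_2)=0,\qquad \tau_1<0<\tau_2 .$$
Sender $j$ also pays $k_j\Gamma_j(|r_j-\theta|)$, where $k_j>0$.

**Assumption 1.** Each $\Gamma_j$ is $C^1$ on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $\Gamma_j(0)=\Gamma_j'(0)=0$. On $(0,\infty)$, $\Gamma_j''>0$ and $\Gamma_j''/\Gamma_j'$ is strictly decreasing.

These are the Arrow–Pratt regular costs of Sanesi and Vaccari (2026). They include $\Gamma_j(d)=d^{\alpha_j}$ for all $\alpha_j>1$.

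We measure costs relative to stakes:
$$c_j(r,\theta)=\frac{k_j\Gamma_j(|r-\theta|)}{|u_j(\theta)|}.$$
A sender's *normalized payoff* is the probability of his preferred action minus $c_j$. Its equilibrium value is $U_j(\theta)\in[0,1]$. We write $c_j'$ for the derivative in the report. A mixed strategy used as an argument denotes an expectation.

A sender is *aligned* in a state if he prefers the same action as the receiver, and *misaligned* otherwise. Sender 1 is misaligned on $S=(\tau_1,0)$ and sender 2 on $T=(0,\tau_2)$. We use $s$ for negative states and $t$ for positive states.

An *equilibrium* consists of Borel strategies $\sigma_j(\theta)\in\Delta(\mathbb R)$, a Borel rule $p$ giving the probability of $a^+$ after each report profile, and beliefs. The senders randomize independently and optimize in every state. Beliefs are a conditional distribution of the state given the reports, and $p$ is optimal given beliefs. The *outcome* is the joint distribution of the state, the reports, and the action.

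Let $g=|u_r|f$. The receiver's loss relative to full information is
$$L=\int g(\theta)\Pr(\text{wrong action}\mid\theta)\,d\theta .$$

### 2.2 The monopolistic environment

For $r\ge0$, let $\ell(r)\in(\tau_1,r)$ solve $c_1(r,\ell(r))=1$. This is the lowest state in which sender 1 would report $r$ to secure $a^+$. The function $\ell$ is continuous and strictly increasing. Hence there is a unique $r^M>0$ such that $\int_{\ell(r)}^r u_rf$ has the sign of $r-r^M$. Put $\ell^M=\ell(r^M)$.

In the *least informative equilibrium*, sender 1 reports $r^M$ on $(\ell^M,r^M)$ and is truthful elsewhere. The receiver chooses $a^+$ exactly when the report is at least $r^M$. Her loss is
$$L^M=\int_{\ell^M}^0 g=\int_0^{r^M}g. \tag{1}$$

### 2.3 The competitive environment and the paired equilibrium

Suppose that sender 1 reports $x(t)\ge t$ in state $t\in T$, and sender 2 reports $y(s)\le s$ in state $s\in S$. The pair $(x(t),y(s))$ can then be forged from either side. Sender 1 can produce it in state $s$, and sender 2 can produce it in state $t$. Their chances of prevailing at this pair add up to one. To deny both a profit, their costs must add up to at least one.

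The least costly reports with this property solve
$$
\begin{aligned}
\min_{x(t)\ge t,\ y(s)\le s}\quad &J(x,y)=\int_T g(t)\,c_1(x(t),t)\,dt+\int_S g(s)\,c_2(y(s),s)\,ds\\
\text{subject to}\quad &H(s,t):=c_1(x(t),s)+c_2(y(s),t)\ge1\quad\text{on }S\times T .
\end{aligned}\tag{P}
$$
We call $s$ and $t$ *partners* if $H(s,t)=1$.

**Proposition 1.** *Problem (P) has a solution $(x,y)$, unique up to null sets, that is continuous and extends continuously to state $0$. There are cutoffs $\tau_1<\theta_L<0<\theta_H<\tau_2$ and a decreasing homeomorphism $m:[0,\theta_H]\to[\theta_L,0]$ with the following properties.*

*(i) The function $x$ is strictly decreasing on $[0,\theta_H]$, and $x(t)=t$ for $t\ge\theta_H$. The function $y$ is strictly decreasing on $[\theta_L,0]$, and $y(s)=s$ for $s\le\theta_L$.*

*(ii) States $s$ and $t$ are partners if and only if $s=m(t)$. In particular,*
$$c_1(\theta_H,\theta_L)+c_2(\theta_L,\theta_H)=1. \tag{2}$$

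*(iii) For $0<t<\theta_H$ and $s=m(t)$, define*
$$\beta_2(t)=\frac{c_1'(x(t),t)}{c_1'(x(t),s)},\qquad \beta_1(s)=\frac{c_2'(y(s),s)}{c_2'(y(s),t)}. \tag{3}$$
*These numbers lie in $(0,1)$ and satisfy*
$$\int_0^t g\beta_2=\int_{m(t)}^0 g\beta_1 . \tag{4}$$

The solution determines an equilibrium.

**Proposition 2.** *The competitive game has an equilibrium with a continuous and nondecreasing rule $p$ in which both senders are truthful outside $(\theta_L,\theta_H)$. For $0<t<\theta_H$ and $s=m(t)$, play is as follows.*

*(i) In state $t$, sender 1 reports $x(t)$. Sender 2 reports $y(s)$ with probability $\beta_2(t)$ and is otherwise truthful.*

*(ii) In state $s$, sender 2 reports $y(s)$. Sender 1 reports $x(t)$ with probability $\beta_1(s)$ and is otherwise truthful.*

*(iii) After $(x(t),y(s))$, the receiver chooses $a^+$ with probability $c_1(x(t),s)$. On the equilibrium path, she chooses correctly whenever a sender is truthful.*

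We call this the *paired equilibrium*. The binding constraint leaves the misaligned sender indifferent between lying and conceding. Equation (3) is the aligned sender's first-order condition. Equation (4) makes the receiver indifferent when the reports conflict.

The reports in a dispute are most extreme when the state is closest to zero. Disputes become rare as the state approaches either cutoff.

## 3 A common selection criterion

### 3.1 The selection criterion

Fix an equilibrium of either game. Suppose that sender $j$ submits a report $r$, pays its usual cost, and adds an unexpected costless remark about the states in which he would do so. His rival, if any, follows the equilibrium.

A *response* is a Borel function $h$ giving the probability of $a^+$ after each report of the rival. Under monopoly, it is a number. Let $\bar h(\theta)$ be its expectation in state $\theta$. The sender's gain is
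$$
\Delta_h(\theta)=
\begin{cases}
\bar h(\theta)-c_j(r,\theta)-U_j(\theta), & \theta>\tau_j,\\
1-\bar h(\theta)-c_j(r,\theta)-U_j(\theta), & \theta<\tau_j.
\end{cases}
$$
Let $e(\theta)\in[0,1]$ be the probability that he deviates in state $\theta$. The response $h$ is a *best reply to $e$* if it maximizes $\int u_rf\,e\,\bar h$. The sender's *regret* is $\Delta_h^+-e\Delta_h\ge0$. It is zero when he deviates wherever he gains and nowhere that he loses.

**Definition 1.** The report $r$ carries a *credible neologism* if there is a sequence $(h_n,e_n)$ such that

1. $h_n$ is a best reply to $e_n$;
2. the regret tends to zero in probability under the prior;
3. the gain $\Delta_{h_n}^+$ does not tend to zero in probability.

An equilibrium is *neologism-proof* if no active sender has a credible neologism.

With a constant sequence, this is the usual test: the deviators are the types who gain, and the receiver responds optimally to them. We allow limits because, with a continuum of states and reports, the game that follows a deviation is not guaranteed to have an exact equilibrium.

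Two consequences of the criterion drive the analysis.

**Lemma 1.** *Consider a neologism-proof equilibrium, a sender, a report $r$, and any response $h$. If $\Delta_h\le0$ in every state where that sender is misaligned, then $\Delta_h\le0$ almost everywhere.*

Thus no offer can attract only the types who agree with the receiver. The response in Lemma 1 need not be a best reply. The proof converts it into a credible one.

**Lemma 2.** *In a neologism-proof competitive equilibrium, for every $t\in T$, sender 1 makes a single report, that report is at least $t$, and $U_2(t)=0$. The mirror statement holds on $S$. In a neologism-proof monopoly equilibrium, every type $t>0$ makes a single report, at least $t$, and obtains $a^+$ for sure.*

Under Assumption 1, a single exaggeration deters imitators more cheaply than a lottery does. If his rival earned a rent, the aligned sender could also buy it away with a larger exaggeration.

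### 3.2 Selection under monopoly

**Proposition 3.** *The least informative equilibrium is neologism-proof, and every neologism-proof monopoly equilibrium has its outcome.*

The criterion thus delivers the monopoly benchmark of Sanesi and Vaccari (2026).

### 3.3 Selection under competition

**Theorem 1.** *The paired equilibrium is neologism-proof, and every neologism-proof competitive equilibrium has its outcome.*

Uniqueness follows in three steps. By Lemma 2, the aligned senders' reports are feasible in (P). The receiver's optimality then implies that a misaligned sender lies only to imitate a partner state. Finally, Lemma 1 forces the probabilities in (3). These facts are the optimality conditions for (P), which has only one solution.

### 3.4 Robustness to noise

The paired outcome has a second justification that does not rely on restricting off-path beliefs.

A *perception technology* consists of a finite set $Z\subset\mathbb R^2$ and probabilities $Q(z\mid r_1,r_2)$ that are continuous in the reports. The receiver observes only $z\in Z$. A sequence of technologies has *vanishing noise* if, for every $\varepsilon>0$, the probability that $z$ is farther than $\varepsilon$ from $(r_1,r_2)$ tends to zero, uniformly on compact sets of reports. Examples include small Gaussian errors followed by rounding to a fine grid, with or without occasional gross misreadings.

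**Theorem 2.** *For every sequence of perception technologies with vanishing noise, the noisy competitive games have exact equilibria whose outcomes converge weakly to the paired outcome.*

The proof finds a potential for the game. It is the $g$-weighted sum of the aligned senders' costs and the misaligned senders' rents. In each noisy game, a rule that minimizes the potential is part of an equilibrium. As noise vanishes, this minimization becomes (P).

### 3.5 Interpretation and scope

The receiver's randomization is essential. By Theorem 1, no competitive equilibrium in which she always breaks ties toward $a^+$ is neologism-proof.

Theorem 2 provides one convergent sequence of equilibria for each sequence of technologies. It does not say that all noisy equilibria converge, and it concerns competition only. We make no claim about costs outside Assumption 1 or about three or more senders.

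## 4 Receiver welfare: monopoly versus competition

Let $L^C$ be the receiver's loss in the paired equilibrium. Competition causes mistakes in positive states, where monopoly causes none. The ranking is nevertheless always the same.

**Theorem 3.** *For all primitives of Section 2.1,*
$$L^C=\int_0^{\theta_H}g\beta_2=\int_{\theta_L}^0g\beta_1<L^M .$$
*Hence the receiver strictly prefers every neologism-proof competitive equilibrium to every neologism-proof monopoly equilibrium.*

Because the receiver is indifferent in every dispute, her whole loss can be counted on either side of zero. Equation (2) implies that the interval of disputes is shorter than the monopoly pool on at least one side. Counting on that side gives the result. By symmetry, competition also beats a monopoly of sender 2.

### 4.1 The linear-quadratic class

Let $u_r=\theta$, $u_1=\theta+\tau$, and $u_2=\theta-\tau$. Let both costs be $k(r-\theta)^2$, and let $f$ be even.

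Uniqueness in (P) gives $y(-t)=-x(t)$. It also makes $-m$ an increasing involution, so $m(t)=-t$. The binding constraint and (3) then yield
$$x(t)=\sqrt{\frac{\tau-t}{2k}}-t,\qquad 
\beta_2(t)=\beta_1(-t)=\frac{\tau-t}{\tau+t}\left(1-2t\sqrt{\frac{2k}{\tau-t}}\right).$$
Disputes are settled by a fair coin. The cutoffs solve
$$8k\theta_H^2=\tau-\theta_H,\qquad 4k(r^M)^2=\tau-r^M .$$
As $k\to\infty$, we have $\beta_2(t)=1-t/\theta_H+o(1)$ uniformly on $(0,\theta_H)$. Therefore
$$L^C\sim\frac{f(0)\tau}{48k},\qquad L^M\sim\frac{f(0)\tau}{8k}.$$
In this limit, competition removes five sixths of the receiver's loss.

## 5 Total welfare

Total welfare is the sum of all three players' action payoffs, net of misreporting costs. Let $\mathcal W^C$ and $\mathcal W^M$ be its values in the selected outcomes. Let $\mathcal W^{FI}$ be its value when the receiver is informed at no cost.

**Corollary 1.** *Holding the other primitives fixed, $\mathcal W^C\to\mathcal W^{FI}$ as $k_2\to\infty$.*

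Take $u_r=\theta$, $u_j=\theta-\tau_j$, and quadratic costs. Sanesi and Vaccari (2026, Section 6) prove two comparisons that involve no competitive equilibrium. If $\tau_2\ge-\tau_1$, then $\mathcal W^{FI}>\mathcal W^M$. If $-\tau_1>3\tau_2$ and $k_1$ is large enough, then $\mathcal W^{FI}<\mathcal W^M$.

By Corollary 1, both inequalities hold with $\mathcal W^C$ in place of $\mathcal W^{FI}$ once $k_2$ is large. Their conclusion that competition can raise or lower total welfare thus holds for the paired equilibrium.

## 6 Conclusion

One credibility test selects a single outcome under monopoly and a single outcome under competition. Under that test, an opposed source always improves the receiver's welfare. The entrant's bias and misreporting cost affect the size of her gain but not its sign. Whether society gains still depends on the sources' own stakes.

## Appendix A. Proofs

Reflecting states and reports and exchanging the actions swaps the two senders. We omit mirror arguments.

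### A.1 Preliminaries

For $\tau_1<\theta<\theta'\le r$, we have
$$c_1(r,\theta)>c_1(r,\theta'),\qquad c_1'(r,\theta)>c_1'(r,\theta').$$
Moreover,
$$r\mapsto \frac{c_1'(r,\theta')}{c_1'(r,\theta)}\ \text{ is strictly increasing on }[\theta',\infty)\text{ and vanishes at }\theta'. \tag{5}$$
Indeed, its logarithmic derivative is $(\Gamma_1''/\Gamma_1')(r-\theta')-(\Gamma_1''/\Gamma_1')(r-\theta)>0$.

For $\tau_1<s\le0\le t$ and $w\ge0$, let $F_1(w;s,t)=c_1(r,s)$, where $r\ge t$ solves $c_1(r,t)=w$. This function is jointly continuous, and it is the identity when $s=t=0$. When $s<t$, it is strictly concave in $w$ by (5). Its slope is $c_1'(r,s)/c_1'(r,t)>1$, which is infinite at $w=0$.

Define $F_2(w;s,t)=c_2(r,t)$ likewise, where $r\le s$ solves $c_2(r,s)=w$. Let $s_0\in S$ and $t_0\in T$ solve $c_1(0,s_0)=1$ and $c_2(0,t_0)=1$.

**Lemma 3.** *Suppose that the senders play mutual best replies under some rule $p$. For all $\theta,\theta'\in(\tau_1,\tau_2)$,*
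$$U_1(\theta)+U_2(\theta')+c_1(\sigma_1(\theta'),\theta)+c_2(\sigma_2(\theta),\theta')\ge1. \tag{6}$$
*The function*
$$v(\theta)=U_1(\theta)+c_2(\sigma_2(\theta),\theta)=1-U_2(\theta)-c_1(\sigma_1(\theta),\theta)$$
*is locally Lipschitz. Writing $\dot c_j$ for the partial derivative in the state, almost everywhere*
$$v'(\theta)=\dot c_2(\sigma_2(\theta),\theta)-\dot c_1(\sigma_1(\theta),\theta). \tag{7}$$

**Proof.** Let $P=p(\sigma_1(\theta'),\sigma_2(\theta))$. Deviating to $\sigma_1(\theta')$ gives $U_1(\theta)\ge P-c_1(\sigma_1(\theta'),\theta)$. Deviating to $\sigma_2(\theta)$ gives $U_2(\theta')\ge1-P-c_2(\sigma_2(\theta),\theta')$. Their sum is (6), which can be rewritten as
$$v(\theta')-v(\theta)\le\big[c_1(\sigma_1(\theta'),\theta)-c_1(\sigma_1(\theta'),\theta')\big]+\big[c_2(\sigma_2(\theta),\theta')-c_2(\sigma_2(\theta),\theta)\big].$$
Reports in use satisfy $c_j\le1$, so they are locally bounded in the state. Hence $v$ is locally Lipschitz.

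Set $\theta'=\theta+\varepsilon$ and integrate against a nonnegative test function, changing variables to $\theta'$ in the first bracket. Divide by $|\varepsilon|$ and let $\varepsilon\to0$ from each side. The two resulting inequalities give (7). ∎

**Lemma 4.** *Let $(x,y)$ be feasible in (P), with state $0$ possibly included. Let $s$ and $t$ be partners.*

*(a) If $t'<t$, then $x(t')>x(t)$. If $s'>s$, then $y(s')<y(s)$.*

*(b) There are no partners $s',t'$ with $s'<s$ and $t'<t$.*

**Proof.** We have $H(s,t')\ge H(s,t)$ and $c_2(y(s),t')<c_2(y(s),t)$. Thus $c_1(x(t'),s)>c_1(x(t),s)$, which gives (a).

If (b) failed, (a) would give $x(t')>x(t)$ and $y(s')>y(s)$. The quantity $H(s,t')+H(s',t)-H(s,t)-H(s',t')$ equals
$$\int_{x(t)}^{x(t')}\big[c_1'(r,s)-c_1'(r,s')\big]dr+\int_{y(s)}^{y(s')}\big[|c_2'(r,t')|-|c_2'(r,t)|\big]dr .$$
This is negative, whereas feasibility makes it nonnegative. ∎

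A *multiplier* for a feasible pair $(x,y)$ is a finite measure $\gamma$ on its set of partners that meets three conditions.

- Its marginals have densities $g\beta_1$ on $S$ and $g\beta_2$ on $T$, for some functions $\beta_1,\beta_2$.
- Almost every state with $\beta_j>0$ has exactly one partner and satisfies its equation in (3).
- Almost everywhere, $x(t)=t$ if $\beta_2(t)=0$, and $y(s)=s$ if $\beta_1(s)=0$.

Given a multiplier, let $s$ be the partner of $t$ and define
$$D_1(r,t)=c_1(r,t)-c_1(x(t),t)-\beta_2(t)\big[c_1(r,s)-c_1(x(t),s)\big].$$
The last term is omitted when $\beta_2(t)=0$.

The function $D_1(\cdot,t)$ is zero at $x(t)$ and strictly positive elsewhere. For $r\ge t$, this follows from (3) and (5). For $r<t$, the reflected report $2t-r$ costs the same in state $t$ and strictly more in state $s$. Hence $D_1(r,t)>D_1(2t-r,t)\ge0$ when $\beta_2(t)>0$. The case $\beta_2(t)=0$ is immediate. Define $D_2$ symmetrically.

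**Lemma 5.** *Let $(x,y)$ be feasible and have a multiplier. For any strategies $\sigma_j$ and functions $U_j\ge0$ that satisfy (6) on $S\times T$,*
$$
\begin{aligned}
&\int_Tg\big[U_2+c_1(\sigma_1(t),t)\big]+\int_Sg\big[U_1+c_2(\sigma_2(s),s)\big]-J(x,y)\\
&\qquad\ge\int_Tg\big[(1-\beta_2)U_2+D_1(\sigma_1(t),t)\big]+\int_Sg\big[(1-\beta_1)U_1+D_2(\sigma_2(s),s)\big].
\end{aligned}
$$
*In particular, $(x,y)$ is the unique solution of (P), up to null sets.*

**Proof.** By the definition of $D_j$, the left side minus the right side is
$$\int\big[U_1(s)+U_2(t)+c_1(\sigma_1(t),s)+c_2(\sigma_2(s),t)-H(s,t)\big]\,d\gamma .$$
This is nonnegative by (6), because $H=1$ $\gamma$-almost everywhere. For the last claim, take $U_j=0$ and let $\sigma_1,\sigma_2$ be any other feasible pair. ∎

For a strategy profile, let $\nu_+$ and $\nu_-$ be the $g$-weighted measures of report pairs coming from positive and negative states. The smallest loss that any rule can attain is the total mass of their common part $\nu_+\wedge\nu_-$. Put
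$$C=\int_Sg\,c_1(\sigma_1(s),s)+\int_Tg\,c_2(\sigma_2(t),t).$$

**Lemma 6.** *Suppose that, almost everywhere, the aligned senders follow a feasible pair $(x,y)$ on $S\cup T$ and both senders are truthful elsewhere. Suppose that $C$ is at most the mass of $\nu_+\wedge\nu_-$. Then there is a finite measure $\gamma$ on the set of partners with the following property. Restricted to lies, the measure $g(s)\,ds\,\sigma_1(dr\mid s)$ on $S\times\mathbb R$ is the image of $\gamma$ under $(s,t)\mapsto(s,x(t))$. The mirror statement holds for sender 2 with the same $\gamma$.*

**Proof.** Draw a report pair from $\nu_+\wedge\nu_-$. Given the pair, draw $s$ and $t$ from the conditional distributions of the state that underlie $\nu_-$ and $\nu_+$. Let $\gamma$ be the resulting measure of $(s,t)$.

Positive states produce $r_1>0$, and negative states produce $r_2<0$. The common pair therefore has $r_1>0>r_2$. Hence $s\in S$, $t\in T$, and the pair equals $(x(t),y(s))$.

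Since $\nu_+\wedge\nu_-\le\nu_\pm$, the two images of $\gamma$ are dominated by the corresponding measures of states and reports. Therefore
$$C\ge\int H\,d\gamma\ge\gamma(S\times T)\ge C .$$
Equality implies that $H=1$ $\gamma$-almost everywhere. It also implies that the reports not accounted for by $\gamma$ cost nothing, so they are truthful. ∎

### A.2 The paired equilibrium

**Proof of Proposition 1.** The constraint holds automatically if $s\le s_0$ or $t\ge t_0$, and we use truthful reports there. On $R=[s_0,0]\times[0,t_0]$, change variables to
$$A(t)=c_1(x(t),t),\qquad B(s)=c_2(y(s),s).$$
The objective is linear in $(A,B)$, and the constraint reads
$$F_1(A(t);s,t)+F_2(B(s);s,t)\ge1 .$$
We first minimize over continuous nonnegative pairs.

*Existence.* For $\alpha\in[0,1]$, let $b(s,t,\alpha)\in[0,1]$ be the least $w\ge0$ with $F_1(\alpha;s,t)+F_2(w;s,t)\ge1$. The function $b$ is uniformly continuous on $R\times[0,1]$. The smallest function feasible with a given $A$ is
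$$s\mapsto\sup_t b\big(s,t,\min\{A(t),1\}\big).$$
Its modulus of continuity does not depend on $A$.

Replace $B$ by this function, and then replace $A$ by the smallest function feasible with the new $B$. This makes any minimizing sequence bounded and equicontinuous, so the Arzelà–Ascoli theorem gives a minimizer. Neither replacement can change a minimizer. Thus every $t$ with $A(t)>0$ has a partner, as does every $s$ with $B(s)>0$.

*The multiplier.* The constraint is concave, takes values in $C(R)$, and holds strictly at $A=B=1$. The Lagrange multiplier theorem (Luenberger, 1969, §8.3) therefore gives a finite measure $\gamma\ge0$, carried by the set of partners, such that $(A,B)$ minimizes $J-\int(F_1+F_2)\,d\gamma$ over continuous nonnegative pairs.

Perturb $A$ to $A+\varepsilon\varphi$, with $\varphi\ge0$ continuous, and to $(1-\varepsilon)A$. Letting $\varepsilon\downarrow0$ in the monotone difference quotients gives
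$$\int\varphi F_1'\,d\gamma\le\int\varphi g,\qquad \int AF_1'\,d\gamma\ge\int Ag,$$
where $F_1'\ge1$ is the slope at $A(t)$.

By the first inequality, the $t$-marginal of $F_1'\gamma$ is at most $g\,dt$. Hence the $t$-marginal of $\gamma$ is absolutely continuous. It gives no mass to $\{A=0\}$, where $F_1'$ is infinite except at $s=t=0$. By the second inequality,
$$\text{the }t\text{-marginal of }F_1'\gamma\text{ equals }g\,dt\text{ on }\{A>0\}. \tag{8}$$
The mirror statements hold for $B$. Since $A(0)+B(0)\ge1$, we have $\gamma\ne0$.

*Structure.* By Lemma 4(a), if $t$ has a partner, then $A>0$ on $[0,t)$. The nonnegative states with partners therefore form an interval $[0,\theta_H]$. The function $x$ is strictly decreasing on this interval, and $A=0$ beyond it.

We have $\theta_H>0$ because $\gamma$ is nonzero with absolutely continuous marginals. We have $\theta_H<t_0$ because $H(\cdot,t_0)>1$. Continuity gives $A(\theta_H)=0$. With the mirror argument, this proves (i).

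Suppose that $s$ had two partners $t'<t$. By Lemma 4(b), it would be the only partner of every state in $(t',t)$. By (8), the $s$-marginal of $\gamma$ would then have an atom, which is impossible. The same holds with the roles reversed.

The compact set of partners is thus the graph of a bijection $m$, which is decreasing by Lemma 4(b). This proves (ii). On this graph, $F_1'=1/\beta_2$ and $F_2'=1/\beta_1$. By (8), the marginal densities of $\gamma$ are $g\beta_2$ and $g\beta_1$, which gives (iii).

Set $\beta_j=0$ beyond the cutoffs. Then $\gamma$ is a multiplier, and Lemma 5 gives optimality and uniqueness among all measurable feasible pairs. ∎

**Proof of Proposition 2.** In state $0$, let the senders report $(x(0),y(0))$.

For $z\in[y(0),\theta_L]$, let $\hat s(z)\in[\theta_L,0]$ solve $y(\hat s(z))=z$. Set $\hat s=0$ below this interval and $\hat s=\theta_L$ above it. Choose $N\ge2/|\theta_L|$ to be a Lipschitz constant of $\min\{1,c_2(\cdot,t)\}$ on $[\theta_L,\theta_L/2]$ for all $t\in[0,\tau_2)$. This is possible because the function is constant when $t\ge t_0$. Define
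$$p(r_1,r_2)=\min\Big\{1,\ c_1\big(\max\{r_1,\hat s(r_2)\},\hat s(r_2)\big)+N(r_2-\theta_L)^+\Big\}.$$
This rule is continuous and nondecreasing. We claim that, for all $r$, all $s\in(\tau_1,0]$, and all $t\in[0,\tau_2)$,
$$p(r,y(s))\le c_1(r,s),\qquad 1-p(x(t),r)\le c_2(r,t). \tag{9}$$

The first inequality holds because $y(s)\le\theta_L$ and $\hat s(y(s))\ge s$. For the second, first take $r\le\theta_L$. Then $y(\hat s(r))\ge r$, so
$$c_1(x(t),\hat s(r))+c_2(r,t)\ge H(\hat s(r),t)\ge1 .$$
The choice of $N$ extends the inequality to $[\theta_L,\theta_L/2]$. Above $\theta_L/2$, we have $p=1$.

By (9), a misaligned sender can earn at most zero. He earns zero by telling the truth, and the receiver then chooses correctly. He also earns zero from his prescribed lie, because both inequalities in (9) bind at partners. The same argument covers both senders in state $0$.

In state $t\in(0,\theta_H)$, sender 1's payoff from $r$ is at most
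$$1-\beta_2(t)+\beta_2(t)c_1(r,m(t))-c_1(r,t)=U_1(t)-D_1(r,t).$$
Hence $x(t)$ is optimal. Outside $(\theta_L,\theta_H)$, an aligned sender obtains his preferred action at no cost.

Finally, an on-path pair that contains a truthful report reveals the state. The pair $(x(t),y(m(t)))$ arises only in states $t$ and $m(t)$. By (4), $\nu_+$ and $\nu_-$ coincide on the curve of such pairs, so the receiver is indifferent there. At unused pairs, choose beliefs that make her indifferent. ∎

### A.3 Selection

**Proof of Lemma 1.** States with $c_j(r,\theta)>1$ never gain, and we set $e=0$ there. Divide the remaining states into the aligned set $\mathcal A$ and the misaligned set $\mathcal M$. Define
$$\Phi(h)=\int_{\mathcal A}g\Delta_h^+-\int_{\mathcal M}g\Delta_h^+,\qquad 
\Lambda(h,e)=\int_{\mathcal A}g\,e\,\Delta_h-\int_{\mathcal M}g\,e\,\Delta_h .$$
Up to a term that does not depend on $h$, $\Lambda$ equals the receiver's objective $\int u_rf\,e\,\bar h$.

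If the lemma fails, then $\Phi^*=\sup_h\Phi(h)>0$. Choose $h'$ with $\Phi(h')>\Phi^*-1/n$. On $\mathcal A$, fix $e$ to be the indicator of $\{\Delta_{h'}>0\}$.

Now let $h$ maximize $\Lambda$ while $e|_{\mathcal M}$ minimizes it. View $h$ as an element of $L^\infty$ of the distribution of the rival's report. Both variables range over weak\* compact convex sets, and $\Lambda$ is affine and weak\* continuous in each. Sion's (1958) minimax theorem gives a saddle point $(h_n,e_n)$.

At this point, $h_n$ is a best reply to $e_n$, and the regret vanishes almost everywhere on $\mathcal M$. Moreover,
$$\Lambda(h_n,e_n)\ge\min_{e|_{\mathcal M}}\Lambda(h',e)=\Phi(h').$$
It follows that
$$\int_{\mathcal A}g\big(\Delta_{h_n}^+-e_n\Delta_{h_n}\big)=\Phi(h_n)-\Lambda(h_n,e_n)<\frac1n,\qquad 
\int g\Delta_{h_n}^+>\Phi^*-\frac1n .$$
The finite measures $g\,d\theta$ and $f\,d\theta$ are equivalent, and $\Delta_{h_n}^+\le1$. Hence $r$ carries a credible neologism, a contradiction. ∎

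**Proof of Lemma 2.** Under monopoly, set $c_2=0$, $\tau_2=\infty$, and $U_2(\theta)=\Pr(a^-\mid\theta)$. Lemma 3 and the argument below then apply unchanged.

Fix $t\in T$. Let $w=U_2(t)+c_1(\sigma_1(t),t)=1-v(t)$, and let $\hat r\ge t$ solve $c_1(\hat r,t)=w$. For $s\in(\tau_1,0]$, write $F_1$ for $F_1(\cdot\,;s,t)$. Then
$$
\begin{aligned}
U_2(t)+c_1(\sigma_1(t),s)&\le U_2(t)+\int F_1(c_1(r,t))\,\sigma_1(dr\mid t)\\
&\le U_2(t)+F_1\big(c_1(\sigma_1(t),t)\big)\\
&\le F_1(w)=c_1(\hat r,s).
\end{aligned}
$$
The first inequality is strict if reports below $t$ have positive probability. The second is strict if $c_1(r,t)$ is random. The third is strict if $U_2(t)>0$.

Suppose that the lemma fails at $t$. Then $\hat r>t$, and the overall inequality is strict for every $s$. By compactness, some $r\in(t,\hat r)$ satisfies
$$U_2(t)+c_1(\sigma_1(t),s)\le c_1(r,s)\qquad\text{for all }s\in[s_0,0].$$
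Consider this report with the response
$$h(z)=\min\{1,\ p(\sigma_1(t),z)+U_2(t)\}.$$
Sender 1's optimality gives $\bar h(s)\le U_1(s)+c_1(\sigma_1(t),s)+U_2(t)$. Thus $\Delta_h\le0$ on $[s_0,0)$. The same holds on $(\tau_1,s_0)$, where $c_1(r,s)>1$.

Sender 2's optimality in state $t$ gives $h(z)\ge1-c_2(z,t)$ for all $z$. Therefore, for $\theta\in T$,
$$\Delta_h(\theta)\ge1-v(\theta)-c_1(r,\theta)+c_2(\sigma_2(\theta),\theta)-c_2(\sigma_2(\theta),t).$$
As $\theta\to t$, the right side tends to $w-c_1(r,t)>0$. So $\Delta_h>0$ on an interval, contrary to Lemma 1. ∎

**Proof of Proposition 3.** *Uniqueness.* Take a neologism-proof equilibrium. Let $r^*\ge0$ be the infimum of the positive types' reports. By Lemma 2, these reports secure $a^+$, so $U_1(\theta)\ge1-c_1(r^*,\theta)$ for every $\theta>\tau_1$. It follows that all types in $(0,r^*)$ report $r^*$. Their payoffs are nonnegative, so $\ell(r^*)\le0$.

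Apply Lemma 1 with $h=1$ and each rational $r>r^*$. Almost every type above $r^*$ then has payoff one and is truthful. Apply it with $h=0$ and each rational $r$. Almost every type below $\tau_1$ is then truthful and obtains $a^-$.

No positive type reports below $r^*$, so such reports almost surely lead to $a^-$. Hence almost every $s\in S$ reports $r^*$ and obtains $a^+$ if $s>\ell(r^*)$, and is truthful otherwise. The receiver's optimality at $r^*$ requires $r^*\ge r^M$.

If $r^*>r^M$, take $r\in(r^M,r^*)$ and $h=1$. Up to a null set, the types who gain form the interval $(\ell(r),(r+r^*)/2)$. The integral of $u_rf$ over it is positive, so the neologism is credible. Thus $r^*=r^M$.

*Existence.* Suppose that $r$ carries a credible neologism in the least informative equilibrium. Along a subsequence, $h_n\to h$, where $\Delta_h>0$ with positive probability. This requires $h>0$ and $r<r^M$. Vanishing regret implies that $e_n\to1$ in probability on $\{\Delta_h>0\}$, and $e_n\to0$ on $\{\Delta_h<0\}$.

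We show that $\limsup\int u_rf\,e_n<0$. This forces $h_n=0$ eventually, which is a contradiction.

The claim is clear if $\Delta_h<0$ in all positive states. Otherwise, $\Delta_h(t)\ge0$ for some $t\in(0,r^M)$, since types above $r^M$ lose. On $[\ell^M,r^M]$,
$$\Delta_h(\theta)=h-1+\frac{k_1\big[\Gamma_1(r^M-\theta)-\Gamma_1(|r-\theta|)\big]}{u_1(\theta)} .$$
By strict convexity, the bracket is strictly decreasing. It vanishes at $(r+r^M)/2$. Hence $\Delta_h>0$ on $[\ell^M,0]$, and $\Delta_h<0$ above $(r+r^M)/2$. The limit superior is therefore at most $\int_{\ell^M}^{(r+r^M)/2}u_rf<0$. ∎

**Proof of Theorem 1.** *Uniqueness.* Take a neologism-proof equilibrium. By Lemma 2, the aligned senders make single reports $\tilde x(t)\ge t$ and $\tilde y(s)\le s$, and the misaligned senders earn zero. By (6), $(\tilde x,\tilde y)$ is feasible in (P).

*Step 1: states in which the senders agree.* Apply Lemma 1 to sender 2, with $h\equiv1$ and each rational $r$. In almost every state above $\tau_2$, he has payoff one. He is therefore truthful, and the action is $a^+$.

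Next apply it to sender 1, with $h(z)=\mathbf 1\{z>0\}$ and each rational $r$. He too is truthful in almost all these states. The mirror argument covers the states below $\tau_1$.

*Step 2: the lies.* A misaligned sender earns zero, so the probability of a mistake equals his expected cost. The receiver's loss is therefore $C$. Since she optimizes, Lemma 6 applies. It gives a measure $\tilde\gamma$ on the partners of $(\tilde x,\tilde y)$. Its marginal densities are $g\tilde\beta_1$ and $g\tilde\beta_2$, where $\tilde\beta_j$ is the probability that sender $j$ lies when misaligned.

By Lemma 4(b), the open intervals spanned by the partners of different states are disjoint. All but countably many states thus have at most one partner. For almost every $t$ with $\tilde\beta_2(t)>0$, sender 2's only lie is then $\tilde y(s)$, where $s$ is the partner of $t$. Using $H(s,t)=1$, we obtain
$$U_1(t)=1-\tilde\beta_2(t)+\tilde\beta_2(t)c_1(\tilde x(t),s)-c_1(\tilde x(t),t).$$

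*Step 3: the probabilities.* For rational $r>0$, consider the nondecreasing response
$$h(z)=\min\Big\{1,\ \inf\{c_1(r,s'):s'\in S,\ \tilde y(s')\ge z\}\Big\},$$
with $\inf\varnothing=\infty$. It gives sender 1 no gain on $S$, and it equals one at positive $z$.

If $s$ has a partner, Lemma 4(a) shows that $\tilde y(s')\ge\tilde y(s)$ implies $s'\le s$. Hence $h(\tilde y(s))=\min\{1,c_1(r,s)\}$. By Lemma 1 and continuity in $r$, almost every $t$ satisfies, for all $r>0$,
$$\tilde\beta_2(t)\min\{1,c_1(r,s)\}-c_1(r,t)\le\tilde\beta_2(t)c_1(\tilde x(t),s)-c_1(\tilde x(t),t).$$
If $\tilde\beta_2(t)=0$, the terms in $s$ are absent and $\tilde x(t)=t$. Otherwise $c_1(\tilde x(t),s)<1$, and the first-order condition at $r=\tilde x(t)$ is (3).

With the mirror argument, $\tilde\gamma$ is a multiplier. By Lemma 5, $(\tilde x,\tilde y)=(x,y)$ almost everywhere. Since $\tilde\gamma$ has absolutely continuous marginals, it is carried by the graph of $m$. Hence $\tilde\beta_j=\beta_j$ almost everywhere. The misaligned senders' zero payoffs determine the receiver's on-path actions as in Proposition 2(iii).

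*Existence.* Consider the paired equilibrium. Fix a report $r$ by sender 1 and a sequence $(h_n,e_n)$ that meets conditions 1 and 2 of Definition 1. Write $\Delta_n=\Delta_{h_n}$. We show that $\Delta_n^+\to0$. All convergence of functions here is in probability.

First take $s\in(\theta_L,0)$. The only positive state in which sender 2 reports $y(s)$ is the partner of $s$. By (4), its weight at that report is $\beta_1(s)$ times the weight of $s$. The receiver's optimality therefore gives, for almost every such $s$,
$$h_n(y(s))>0\ \Longrightarrow\ e_n(s)\le\beta_1(s).$$
Since $\Delta_n(s)\le h_n(y(s))$, the regret at $s$ is at least $(1-\beta_1(s))\Delta_n^+(s)$. Hence $\Delta_n^+\to0$ on $(\theta_L,0)$.

Next, for $t\in(0,\theta_H)$,
$$\Delta_n(t)\le\beta_2(t)\Delta_n(m(t))-D_1(r,t).$$
Here $D_1(r,t)>0$ except for at most one $t$. By (4), $m$ and its inverse preserve null sets, so $\Delta_n^+\circ m\to0$. For $t\ge\theta_H$, we have $\Delta_n(t)\le-c_1(r,t)$. Thus $\Delta_n^+\to0$ on the positive states, and vanishing regret gives $e_n\to0$ there.

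Finally, $h_n$ is at least as good for the receiver as $h\equiv0$. Therefore
$$\int_Sg\,e_n\bar h_n\le\int_0^\infty g\,e_n\to0 .$$
On $S$, $\Delta_n^+$ is at most the regret plus $e_n\bar h_n$, so it tends to zero. Below $\tau_1$, sender 1 already has payoff one. The mirror argument covers sender 2. ∎

### A.4 Noise

**Proof of Theorem 2.** We may confine sender $j$ to the compact set $\{r:c_j(r,\theta)\le1\}$, since truth dominates all other reports. The states $\tau_1,0,\tau_2$ are null, and we use any mutual best replies there.

For a continuous rule $q$ on report pairs, let $W_\theta(q,\sigma)$ be the probability of a mistake, plus the aligned senders' normalized costs, minus the misaligned sender's normalized cost. An aligned sender's best replies minimize $W_\theta$. A misaligned sender's best replies maximize it.

On $S\cup T$, let $E(\theta,q)$ be the set of mixed saddle points of $W_\theta$. Elsewhere, let it be the set of minimizers. This correspondence is measurable and has nonempty compact values, and its elements are mutual best replies.

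Let $w(\theta,q)\in[0,1]$ be the associated value. It equals $U_2+c_1(\sigma_1,\theta)$ on $T$ and $U_1+c_2(\sigma_2,\theta)$ on $S$. The potential is
$$\Psi(q)=\int g(\theta)\,w(\theta,q)\,d\theta .$$

*Step 1: minimizers are equilibria.* Fix a technology. A rule $\pi\in[0,1]^Z$ induces the continuous rule $q_\pi=\sum_z\pi(z)Q(z\mid\cdot)$. Let $\pi^*$ minimize the continuous function $\pi\mapsto\Psi(q_\pi)$.

Against a profile $\sigma$, the receiver's payoff is $\pi\cdot\mu(\sigma)$, where
$$\mu_z(\sigma)=\int u_r(\theta)f(\theta)\,Q(z\mid\sigma(\theta))\,d\theta .$$
Let $\mathcal V$ be the set of these vectors as $\sigma$ ranges over measurable selections of $E(\cdot,q_{\pi^*})$. It is the integral, over an atomless measure, of a measurable, closed-valued, integrably bounded correspondence. It is therefore nonempty, compact, and convex (Aumann, 1965).

Fix $\pi$ and put $d=q_\pi-q_{\pi^*}$. Then
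$$\limsup_{\varepsilon\downarrow0}\frac{w(\theta,q_{\pi^*}+\varepsilon d)-w(\theta,q_{\pi^*})}{\varepsilon}\le\max_{\sigma\in E(\theta,q_{\pi^*})}\big[-\operatorname{sgn}(\theta)\,d(\sigma)\big].$$
To see this on $S\cup T$, pair an optimal strategy of the minimizer at $\varepsilon=0$ with an optimal strategy of the maximizer at $\varepsilon$. The quotient is at most $-\operatorname{sgn}(\theta)d$ evaluated at this pair. Every limit point of the maximizer's strategies is optimal at $\varepsilon=0$. In the other states, hold a minimizing profile fixed.

The quotients are bounded by one in absolute value. Fatou's lemma, measurable selection, and the minimality of $\pi^*$ give
$$\min_{\mu\in\mathcal V}(\pi-\pi^*)\cdot\mu\le0\qquad\text{for every }\pi .$$
By the minimax theorem, a single $\mu\in\mathcal V$ satisfies this inequality for all $\pi$. The corresponding selection and $\pi^*$ form an equilibrium.

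*Step 2: the aligned senders.* Take this equilibrium for the $n$th technology. Restrict the continuous rule $p$ of Proposition 2 to $Z_n$. The induced rules converge to $p$ locally uniformly, so their potentials tend to $\Psi(p)=J(x,y)$. The minimized potentials thus have limit superior at most $J(x,y)$.

By Lemmas 3 and 5, the right side of the inequality in Lemma 5 tends to zero. So does $\int g\,w$ over the states outside $S\cup T$. Recall that each $D_j$ is continuous in the report and has a unique zero. The following limits therefore hold in probability.

- The misaligned senders' payoffs tend to zero.
- The aligned reports on $S\cup T$ tend to $x(t)$ and $y(s)$.
- In the other states, the reports tend to the truth and mistakes vanish.

In particular, the functions $v_n$ of Lemma 3 converge in probability to the function $v$ of the paired equilibrium.

*Step 3: the misaligned senders.* The distributions of states and reports are tight. Take a convergent subsequence, and let $\sigma^\infty$ describe its limit. On $S\cup T$, the probability of a mistake equals the misaligned sender's payoff plus his cost, which is at most one. The equilibrium losses therefore converge to the value of $C$ under $\sigma^\infty$.

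In each noisy game, the receiver could use the restriction of any fixed continuous rule. Hence $C$ is at most the loss from every continuous rule under $\sigma^\infty$. Continuous rules are dense among all rules in $L^1(\nu_++\nu_-)$, so Lemma 6 applies.

Thus, under $\sigma^\infty$, sender 2 is truthful in almost every state above $\theta_H$. In almost every $t\in(0,\theta_H)$, he reports $y(m(t))$ with some probability $\tilde\beta_2(t)$ and is otherwise truthful.

Integrate (7) against a smooth test function supported in $(0,\theta_H)$ and pass to the limit. Since $\dot c_2(t,t)=0$, almost everywhere
$$v'(t)=\tilde\beta_2(t)\,\dot c_2(y(m(t)),t)-\dot c_1(x(t),t).$$
The paired equilibrium satisfies the same equation with $\beta_2$ in place of $\tilde\beta_2$. Because $\dot c_2(y(m(t)),t)>0$, we obtain $\tilde\beta_2=\beta_2$. The mirror argument covers sender 1.

Finally, conditional on the state and the misaligned sender's report, the probability of a mistake is his payoff plus the cost of that report. The aligned report is asymptotically a function of the state. The limiting actions are therefore those of Proposition 2(iii). Every convergent subsequence has the paired outcome as its limit, which proves the theorem. ∎

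### A.5 Welfare

**Proof of Theorem 3.** Let $s=m(t)$. The probability of a mistake is $\beta_1(s)c_1(x(t),s)$ in state $s$ and $\beta_2(t)c_2(y(s),t)$ in state $t$. With $\gamma$ as in Proposition 1,
$$L^C=\int H\,d\gamma=\int_0^{\theta_H}g\beta_2=\int_{\theta_L}^0g\beta_1<\min\Big\{\int_0^{\theta_H}g,\ \int_{\theta_L}^0g\Big\}.$$
By (2), $c_1(\theta_H,\theta_L)<1=c_1(r^M,\ell^M)$. Hence $\theta_H<r^M$ or $\theta_L>\ell^M$. In either case, (1) gives $L^C<L^M$. The last statement follows from Proposition 3 and Theorem 1. ∎

**Proof of Corollary 1.** By (2), $k_2\Gamma_2(\theta_H-\theta_L)<|u_2(0)|$. Thus $\theta_H-\theta_L\to0$. Outside $(\theta_L,\theta_H)$, reports are truthful and the receiver takes her full-information action. Inside it, action payoffs are bounded and sender $j$'s cost is at most $|u_j(\theta)|$. ∎

## Appendix B. Supplementary material: the adversarial profile

This appendix explains why we do not use the competitive benchmark of Vaccari (2023a), as restated by Sanesi and Vaccari (2026). None of the results above depends on it.

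Take the symmetric environment of Section 4.1. In the adversarial profile, the receiver resolves conflicting reports in favor of $a^+$ when $r_1+r_2\ge0$. In a state $\theta$ near zero, each sender mixes between the truth and a continuum of lies. The absolute values of the lies range from $|\theta|$ to a bound that stays away from zero.

Each sender's density must keep his rival indifferent. The densities of the lies $r_1=\xi$ and $r_2=-\zeta$ are therefore
$$\frac{2k(\xi+\theta)}{\tau-\theta}\qquad\text{and}\qquad\frac{2k(\zeta-\theta)}{\tau+\theta}.$$

Consider small $\xi>\zeta>0$, where the rule prescribes $a^+$. The pair $(\xi,-\zeta)$ arises in two ways. Either sender 2 is truthful and $\theta=-\zeta<0$, or both senders lie and $|\theta|<\zeta$. The first event weighs against $a^+$. The second contributes
$$4k^2\int_{-\zeta}^{\zeta}\frac{\theta(\xi+\theta)(\zeta-\theta)}{\tau^2-\theta^2}f(\theta)\,d\theta=-4k^2(\xi-\zeta)\int_{-\zeta}^{\zeta}\frac{\theta^2f(\theta)}{\tau^2-\theta^2}\,d\theta<0$$
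to the receiver's unnormalized expected payoff from $a^+$. She therefore strictly prefers $a^-$ on an open set of on-path pairs at which the profile prescribes $a^+$.
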